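# The heat flow of a non-Euclidean Minkowski space is Hölder, but never Lipschitz, in Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohta and Sturm proved that the heat flow of a non-Euclidean Minkowski norm has Lipschitz constant greater than one in the Wasserstein distance $W_2$. We prove that this constant is infinite, with a loss of a power. In dimension at least two there is $\beta<1$ such that the flow is not even $\beta$-Hölder from $W_\infty$ to $W_1$, at any positive time and at any smooth compactly supported probability density. In the opposite direction, the flow is Hölder continuous with some positive exponent in every $W_p$, $p<\infty$. We deduce that a closed Finsler manifold satisfies $W_2(P_tu,P_tv)\le Ce^{-Kt}W_2(u,v)$ for some $C$ and $K$ only if it is Riemannian.

## 1. Introduction

As in [OS2], a *Minkowski norm* is a positively homogeneous function $F:\mathbb R^n\to[0,\infty)$ such that $F^2/2$ is twice differentiable away from $0$, with Hessian between two positive multiples of the identity. It need not be symmetric. We call it *Euclidean* if it comes from an inner product.

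Let $F^*$ be the dual norm, $H=(F^*)^2/2$ and $a=DH$. The heat flow $P_t$ is the solution semigroup of
$$\partial_tu=\operatorname{div}a(Du). \tag{1.1}$$
We identify probability densities with measures, and define the Wasserstein distances $W_p$ using the standard norm $|\cdot|$. Using $F$ or its reverse changes $W_p$ by a bounded factor, which does not affect our theorems.

### Previous results

Ohta and Sturm [OS1, OS2] identified $P_t$ with the gradient flow of the entropy, which is geodesically convex, for the quadratic Wasserstein distance of the reverse norm. They nevertheless proved the following for that distance [OS2, Theorem 1.1].

> If $F$ is not Euclidean, there is no $K\in\mathbb R$ such that $W_2(P_tu,P_tv)\le e^{-Kt}W_2(u,v)$ for all $u,v,t$.

By parabolic scaling, the Lipschitz constant of $P_t$ does not depend on $t>0$. Their theorem therefore says exactly that this constant exceeds $1$.

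This leaves open whether a weaker contraction estimate holds. Ohta and Zhao [OZ] raise this problem for gradient flows in Finsler geometry and stress its importance for the heat flow. Ohta [Oh] proves that contraction for all convex functions characterizes inner products among strictly convex norms on $\mathbb R^n$. He proposes an estimate with a multiplicative constant $C>1$ as a substitute, again with the heat flow as one motivation.

Other conditions are known to force a Riemannian structure, including the evolution variational inequality [AGS] and barycentric convexity of the entropy [HL]. These results do not address a multiplicative constant. To my knowledge, the theorem above has remained the strongest non-contraction result for (1.1).

### New results

**Theorem A.** *Let $F$ be a non-Euclidean Minkowski norm on $\mathbb R^n$. If $n\ge2$, let $p=\infty$. If $n=1$, let $p\in[2,\infty)$ be arbitrary. There are $\beta\in(0,1)$, smooth diffeomorphisms $\Psi_k$ of $\mathbb R^n$, and nonzero vectors $h_k\to0$ with the following properties.*

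*Let $\rho\in C_c^\infty(\mathbb R^n)$ be any probability density, and put $\rho_k=(\rho\circ\Psi_k)\det D\Psi_k$. Then the $\rho_k$ are supported in a fixed ball, converge uniformly to $\rho$, and satisfy*
$$W_p(\rho,\rho_k)^\beta=o(|h_k|). \tag{1.2}$$
*For every $t>0$,*
$$\|P_t\rho_k-(P_t\rho)(\cdot+h_k)\|_{L^2}=o(|h_k|), \tag{1.3}$$
*and*
$$\frac{W_1(P_t\rho,P_t\rho_k)}{W_p(\rho,\rho_k)^\beta}\longrightarrow\infty. \tag{1.4}$$

Thus the flow turns a very small rearrangement of $\rho$ into a much larger translation. Since $W_1\le W_2\le W_p$, no estimate $W_2(P_tu,P_tv)\le C(t)W_2(u,v)$ holds, even at one time and with $u=\rho$ fixed. For $n\ge2$ the same is true for every choice of Wasserstein exponents on the two sides.

A weaker estimate does survive.

**Theorem B.** *For every Minkowski norm there is $\alpha\in(0,1)$ such that, for $1\le p<\infty$, $t>0$ and probability densities $u,v\in L^2(\mathbb R^n)$,*
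$$W_p(P_tu,P_tv)\le C\Big(W_p(u,v)+t^{(1-\alpha/p)/2}\,W_p(u,v)^{\alpha/p}\Big).$$
*Here $\alpha$ depends only on $n$ and the ellipticity constants of $F$, and $C$ depends also on $p$.*

So for every non-Euclidean norm and every finite $p$, the supremum of the Hölder exponents of $P_t$ in $W_p$, at distances at most one, lies strictly between $0$ and $1$.

**Corollary C.** *Let $X$ be a closed connected smooth Finsler manifold of dimension $n$ with a smooth positive measure, and let $p$ be as in Theorem A. Then $X$ is Riemannian if and only if there are $C<\infty$ and times $t_i\downarrow0$ such that its heat flow satisfies*
$$W_1(P_{t_i}u,P_{t_i}v)\le C\,W_p(u,v)$$
*for all $i$ and all smooth probability densities $u,v$.*

We do not determine the optimal exponents. Nor do we settle Ohta's question for convex functions on finite-dimensional normed spaces. Our results answer its counterpart for the heat flow.

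### Method

Because $a$ is nonlinear, a periodic oscillation produces a net flux of mass while it decays. By nesting oscillations, we make this drift arbitrarily large compared with the displacement that creates them (Section 4). We then repeat the amplification with a fixed ratio between successive scales, which gives a power law (Sections 5 and 6).

The method borrows ideas from periodic homogenization [BLP], iterated laminates in convex integration [MS], and Riesz products. For $n=1$, a primitive of $u$ solves Barenblatt's equation of elasto-plastic filtration. Its anomalous exponents [BS, KPV] are a related phenomenon.

## 2. Energy estimates and the drift

The map $a$ is the inverse of $D(F^2/2)$. It is positively homogeneous and differentiable away from $0$, with symmetric derivative satisfying $\lambda I\le Da\le\Lambda I$ for some $\lambda,\Lambda>0$. Hence
$$(a(\xi)-a(\eta))\cdot(\xi-\eta)\ge\lambda|\xi-\eta|^2,\qquad |a(\xi)-a(\eta)|\le\Lambda|\xi-\eta|. \tag{2.1}$$
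It is linear exactly when $F$ is Euclidean.

Let $\Omega$ be $\mathbb R^n$ or $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. We write $\|\cdot\|$ for the $L^2$ norm, $\bar f$ for the mean of a function on $\mathbb T^n$, and $L_0^2$ for the mean-zero subspace of $L^2(\mathbb T^n)$. A subscript $t$ denotes evaluation at time $t$.

We use the following standard facts [Br, OS1, OS2].

- For initial data in $L^2(\Omega)$, equation (1.1) has a unique weak solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$.
- The flow commutes with translations and with multiplication by nonnegative constants. It preserves means on $\mathbb T^n$ and probability densities on $\mathbb R^n$.
- If $u\in C_c^\infty(\Omega)$, then $\|P_tu-u\|\le t\|\operatorname{div}a(Du)\|$, and $P_tu\to u$ in $H^1$ as $t\to0$.

By (2.1), the difference $f$ of two solutions satisfies
$$\frac d{dt}\|f_t\|^2\le-2\lambda\|Df_t\|^2. \tag{2.2}$$
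In particular, $P_t$ is an $L^2$ contraction.

**Lemma 1.** *Let $\gamma=\lambda/(\lambda+\Lambda)$. If $f$ is the difference of two solutions on $\Omega$ and $f_0=\operatorname{div}q$ with $q\in L^2$, then*
$$\|f_t\|\le(2\Lambda t)^{-\gamma/2}\,\|f_0\|^{1-\gamma}\|q\|^\gamma .$$

*Proof.* We may assume $f_t\ne0$. Put $Y(s)=\|f_s\|$ and $X(s)=\|q\|+\Lambda\int_0^s\|Df_r\|\,dr$. Both are positive on $[0,t]$.

Integrating the equation in time shows that $f_s$ is the divergence of a field of norm at most $X(s)$. Thus $Y^2\le X\|Df\|=XX'/\Lambda$. By (2.2),
$$\frac{Y'}Y\le-\lambda\frac{\|Df\|^2}{Y^2}\le-\lambda\frac{\|Df\|}{X}=-\frac\lambda\Lambda\frac{X'}X .$$
So $Y^{1-\gamma}X^\gamma$ is nonincreasing. Also $X(t)^2\ge2\Lambda\int_0^tY^2\ge2\Lambda tY(t)^2$. These two facts give the claim. ∎

For a function of time and space on the torus, set
$$[f]_I=\Big(\int_I\|f_t\|^2dt\Big)^{1/2}+\int_I\|Df_t\|\,dt .$$
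Let $f$ be the difference of two solutions with data in $L_0^2$. Then, for some $c>0$,
$$\|f_{s+\ell}\|\le e^{-c\ell}\|f_s\|,\qquad [f]_{(s,s+\ell)}\le C\min(\sqrt\ell,1)\,\|f_s\|. \tag{2.3}$$
The first bound follows from (2.2) and Poincaré's inequality. The second follows from (2.2) and Cauchy–Schwarz when $\ell\le1$, and then by summing over unit intervals.

For $w\in L_0^2$ define
$$J(w)=\int_0^\infty\!\!\int_{\mathbb T^n}a(DP_tw)\,dx\,dt\in\mathbb R^n,\qquad \mathcal N(w)=[t\mapsto P_tw]_{(0,\infty)} .$$
We call $J(w)$ the *drift* of $w$. Both functionals are positively homogeneous.

**Lemma 2.** *$J$ and $\mathcal N$ are sequentially weakly continuous on $L_0^2$.*

*Proof.* Let $w^i\rightharpoonup w$ and $f^i_t=P_tw^i-P_tw$. The embedding $L^2\subset H^{-1}$ is compact on the torus, so $f^i_0=\operatorname{div}q^i$ with $\|q^i\|\to0$. By Lemma 1, $\|f^i_s\|\to0$ for each $s>0$. By (2.3),
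$$[f^i]_{(0,\infty)}\le C\sqrt s\,\|f_0^i\|+C\|f^i_s\|.$$
Letting $i\to\infty$ and then $s\to0$ gives $[f^i]_{(0,\infty)}\to0$, which implies both assertions. ∎

**Lemma 3.** *Suppose $F$ is not Euclidean.*

1. *The set $J(L_0^2)$ spans $\mathbb R^n$.*
2. *Fix $z\ne0$. Every element of $J(L^2_0)$ is a limit of drifts of real trigonometric polynomials all of whose frequencies $k$ satisfy $k\cdot z\ne0$.*

*Proof.* (1) Suppose $e\cdot J\equiv0$ with $e\ne0$, and put $b=e\cdot a$. For smooth $w\in L^2_0$,
$$0=e\cdot\big(J(w)-J(P_tw)\big)=\int_0^t\!\!\int b(DP_sw)\,dx\,ds .$$
Dividing by $t$ and letting $t\to0$ gives $\int b(Dw)=0$. This then holds for every smooth periodic $w$.

Given $\xi$, choose $w$ with $Dw=\xi$ on a small ball, and compare $w$ with perturbations supported in that ball. After rescaling, we obtain
$$\int_{\mathbb R^n}\big(b(\xi+D\psi)-b(\xi)\big)dx=0\qquad(\xi\in\mathbb R^n,\ \psi\in C_c^\infty(\mathbb R^n)).$$
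Every mollification $b_\varepsilon$ of $b$ satisfies the same identity. Its second variation is $\int D^2b_\varepsilon(\xi)D\psi\cdot D\psi=0$. Taking $\psi$ rapidly oscillating in an arbitrary direction gives $D^2b_\varepsilon=0$.

So $b(\xi)=c_0\cdot\xi$ for some vector $c_0$. Since $b=\partial_eH$,
$$H(\xi+e)-H(\xi)=c_0\cdot\xi+\tfrac12c_0\cdot e .$$
Therefore $a(\xi)=a(\xi+e)-c_0$ is differentiable at $\xi=0$. By homogeneity $a$ is linear, a contradiction.

(2) By Lemma 2 it suffices to approximate $J(w)$ when $w$ is a trigonometric polynomial of mean zero. For a matrix $B$ near $I$, let $w^B_t$ be the solution with initial value $w$ for the coefficient $a_B(\xi)=Ba(B^T\xi)$. These coefficients satisfy (2.1) with uniform constants, and $|a_B(\xi)-a(\xi)|\le C|B-I||\xi|$.

Testing the difference of the equations with $w^B_t-P_tw$ gives
$$\int_0^\infty\|Dw^B_t-DP_tw\|^2dt\le C|B-I|^2\|w\|^2 .$$
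Together with the uniform decay (2.3), this shows that
$$J_B:=\int_0^\infty\!\!\int a(B^TDw^B_t)\,dx\,dt\longrightarrow J(w)\qquad(B\to I).$$

We can take $B$ rational, arbitrarily close to $I$, and such that $k\cdot Bz\neq0$ for each of the finitely many frequencies $k$ of $w$. Choose $R\in\mathbb N$ such that $RB$ has integer entries. Then $R\,w^B_{R^2t}(RBx)$ solves (1.1) on $\mathbb T^n$. The map $x\mapsto RBx$ preserves Haar measure, so the initial value $Rw(RB\,\cdot)$ has drift $J_B$. Its frequencies are the vectors $RB^Tk$, none of which is orthogonal to $z$. ∎

## 3. Relaxation of a modulated oscillation

We need two elementary facts. Let $\psi\in C_c^\infty(\Omega)$, $f\in L^2(\mathbb T^n)$ and $R\in\mathbb N$. First, $\|\psi f(R\,\cdot)\|\le C_\psi\|f\|$, and
$$\psi\,\big(f(R\,\cdot)-\bar f\big)=\operatorname{div}q+\omega,\qquad \|q\|+\|\omega\|\le C_\psi\|f\|/R. \tag{3.1}$$
To see this, write $f-\bar f=\operatorname{div}Z$ with $\|Z\|\le C\|f\|$, and take $q=R^{-1}\psi Z(R\,\cdot)$.

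Second, when $\Omega=\mathbb T^n$ and $1\le p\le\infty$,
$$\|\psi f(R\,\cdot)\|_p\le(\|\psi\|_p+C_\psi/R)\,\|f\|_p. \tag{3.2}$$
This follows by bounding $|\psi|$ by its maximum on each grid cube of side $1/R$.

In the next lemma it is essential that the estimates depend on $w$ only through $\mathcal N(w)$.

**Lemma 4.** *Let $0\le\varphi\in C_c^\infty(\Omega)$, $\sigma\in\{0,1\}$, $w\in L_0^2$ and $g\in L^2(\Omega)$. For an integer $R\ge3$ put*
$$\tau=\frac{(\log R)^2}{R^2},\qquad v_t(x)=R\,(P_{R^2t}w)(Rx),\qquad u_t=P_t\big(\varphi(\sigma+v_0)+g\big),$$
*and $\mathcal E=\mathcal N(w)+\|g\|+\sigma\sqrt\tau$. With $C$ depending only on $a$ and $\varphi$,*
$$\sup_{t\le\tau}\|u_t-\varphi(\sigma+v_t)\|\le C\mathcal E,\qquad \int_0^\tau\|Du_t-\varphi Dv_t\|\,dt\le C\sqrt\tau\,\mathcal E. \tag{3.3}$$
*Moreover,*
$$u_\tau=\sigma\varphi+g+J(w)\cdot D\varphi+\operatorname{div}q+\omega, \tag{3.4}$$
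*where $\|q\|+\|\omega\|\le C\sqrt\tau\,\mathcal E$ and $\|\operatorname{div}q\|\le C\mathcal E$.*

*Proof.* The function $v$ is a periodic solution of (1.1), and a change of variables gives $[v]_{(0,\infty)}=\mathcal N(w)$. Put
$$r=u-\varphi(\sigma+v),\qquad Y=Du-\varphi Dv=Dr+(\sigma+v)D\varphi,\qquad G=a(Du)-a(\varphi Dv).$$
Since $\varphi\ge0$, we have $a(\varphi Dv)=\varphi a(Dv)$. Therefore
$$\partial_tr=\operatorname{div}G+D\varphi\cdot a(Dv),\qquad r_0=g. \tag{3.5}$$
By (2.1), $G\cdot Y\ge\lambda|Y|^2$ and $|G|\le\Lambda|Y|$. Testing (3.5) with $r$ gives
$$\frac d{dt}\|r\|^2+\lambda\|Y\|^2\le C\|(\sigma+v)D\varphi\|^2+2\|r\|\,\|D\varphi\cdot a(Dv)\| .$$
Integrating in time,
$$\sup_{t\le\tau}\|r_t\|^2+\int_0^\tau\|Y_t\|^2dt\le C\mathcal E^2+C\mathcal E\sup_{t\le\tau}\|r_t\| .$$
So the left side is at most $C\mathcal E^2$, and (3.3) follows.

Next put $m=\int_0^{(\log R)^2}a(DP_sw)\,ds$, a periodic field with $\|m\|\le\Lambda\mathcal N(w)$. Integrating (3.5) gives
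$$u_\tau=\sigma\varphi+g+\varphi v_\tau+\operatorname{div}\int_0^\tau G\,dt+D\varphi\cdot m(R\,\cdot).$$
Since $\|P_sw\|$ is nonincreasing, $\|P_1w\|\le\mathcal N(w)$. So (2.3) yields
$$\|\varphi v_\tau\|+|\bar m-J(w)|\le CRe^{-c(\log R)^2}\mathcal N(w)\le C\mathcal N(w)/R. \tag{3.6}$$
By (3.3), $\|\int_0^\tau G\,dt\|\le C\sqrt\tau\,\mathcal E$. Apply (3.1) to $D\varphi\cdot(m(R\,\cdot)-\bar m)$ and use $1/R\le\sqrt\tau\le1$. This proves (3.4) with the stated bounds on $q$ and $\omega$. Finally,
$$\operatorname{div}q=r_\tau+\varphi v_\tau-g-J(w)\cdot D\varphi-\omega$$
has norm at most $C\mathcal E$. ∎

**Lemma 5.** *Let $0\le\varphi\in C^\infty(\mathbb T^n)$, and let $R_i\to\infty$ be integers. Suppose that $w^i\in L^2_0$, $\mathcal N(w^i)\le A$, $J(w^i)\to j$, and $g^i\rightharpoonup g$ in $L^2(\mathbb T^n)$. Suppose also that*
$$u^i=R_i\,\varphi\,w^i(R_i\,\cdot)+g^i$$
*has mean zero. Then $g^*=g+j\cdot D\varphi$ has mean zero, and*
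$$J(u^i)\to\bar\varphi\,j+J(g^*),\qquad \limsup_i\mathcal N(u^i)\le A\|\varphi\|_2+\mathcal N(g^*).$$

*Proof.* Apply Lemma 4 with $\sigma=0$, using the notation of its proof. The quantities $\mathcal E_i$ are bounded. By (3.4), $P_{\tau_i}u^i\rightharpoonup g^*$, so $g^*\in L^2_0$. By Lemma 2,
$$J(P_{\tau_i}u^i)\to J(g^*),\qquad\mathcal N(P_{\tau_i}u^i)\to\mathcal N(g^*).$$
This accounts for the time interval $(\tau_i,\infty)$. On $(0,\tau_i)$, estimates (3.3), (3.1) and (3.6) give
$$\int_0^{\tau_i}\!\!\int a(DP_tu^i)\,dx\,dt=\int\varphi\,m^i(R_i\,\cdot)\,dx+o(1)\longrightarrow\bar\varphi\,j .$$
Similarly, (3.3) and (3.2) give
$$[P_tu^i]_{(0,\tau_i)}\le(\|\varphi\|_2+C/R_i)\,\mathcal N(w^i)+o(1).$$
Adding the contributions of the two intervals proves the lemma. ∎

## 4. Bounded displacements produce unbounded drift

In Sections 4–6, $F$ is not Euclidean. For a smooth field $M:\mathbb T^n\to\mathbb R^n$ define
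$$\Phi(M)=\bar M+J(\operatorname{div}M).$$
For $E\subset\mathbb R^n$, let $S(E)$ be the closure of the set of all $\Phi(M)$ with $M$ smooth and $E$-valued. Constant fields show that $E\subset S(E)$. Also,
$$S(\xi+\kappa E)=\xi+\kappa S(E)\qquad(\xi\in\mathbb R^n,\ \kappa>0). \tag{4.1}$$

**Lemma 6 (substitution).** *Let $w\in L^2_0$ be smooth, and let $\chi\in C^\infty(\mathbb R^n)$ be nonnegative on $E$. Let $N:\mathbb R^n\times\mathbb T^n\to\mathbb R^n$ be smooth, with*
$$\int N(\xi,y)\,dy=0,\qquad \operatorname{div}_yN(\xi,y)=\chi(\xi)w(y).$$
*Put $T(\xi,y)=\xi+N(\xi,y)-\chi(\xi)J(w)$. Then $S(E)\subset S(T(E\times\mathbb T^n))$.*

*Proof.* Let $Z:\mathbb T^n\to E$ be smooth. Put $\varphi=\chi\circ Z$, $j=J(w)$ and $M_R(x)=T(Z(x),Rx)$. Then $\bar M_R\to\bar Z-\bar\varphi j$. Moreover $\operatorname{div}M_R=R\varphi\,w(R\,\cdot)+g_R$, where
$$g_R=\operatorname{div}Z-j\cdot D\varphi+\big[\operatorname{div}_xN(Z(x),y)\big]_{y=Rx}.$$
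The function in brackets is smooth and has mean zero in $y$. Hence $g_R\rightharpoonup\operatorname{div}Z-j\cdot D\varphi$. Lemma 5 gives $J(\operatorname{div}M_R)\to\bar\varphi j+J(\operatorname{div}Z)$. Thus $\Phi(M_R)\to\Phi(Z)$. ∎

**Proposition 7.** *If $n\ge2$, then $S([0,z])$ is unbounded for every segment $[0,z]$ with $z\ne0$.*

*Proof.* **Step 1: $S(\mathbb B)$ is unbounded for the closed unit ball $\mathbb B$.**

By Lemma 3(1), there is a basis $b_1,\dots,b_n$ consisting of drifts. Put $b=\sum b_i$. If $e$ is a unit vector with $e\cdot b\ge0$, then $e\cdot b_i>0$ for some $i$. Apply Lemma 3(2) with a nonzero vector orthogonal to $e$. We obtain a trigonometric polynomial $w$ with $e\cdot J(w)>0$ and no frequency parallel to $e$.

Both properties persist when $e$ is replaced by any $\xi$ in a neighbourhood $U\subset\mathbb R^n\setminus\{0\}$ of $e$. Let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. For $\xi\in U$ define
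$$N(\xi,y)=\sum_{\hat w(k)\ne0}\hat w(k)\,\frac{\Pi_\xi k}{2\pi \mathrm i\,|\Pi_\xi k|^2}\,e^{2\pi \mathrm ik\cdot y}.$$
This field is real and smooth, has mean zero in $y$, and satisfies $\operatorname{div}_yN=w$ and $\xi\cdot N=0$.

Cover the closed hemisphere $\{|e|=1,\ e\cdot b\ge0\}$ by finitely many such sets $U_i$, with associated $w_i$, $N_i$ and $j_i=J(w_i)$. Choose $0\le\chi_i\in C_c^\infty(U_i)$ whose sum is positive on the hemisphere. After multiplying the $\chi_i$ by a large constant,
$$\Theta(\xi):=\sum_i\chi_i(\xi)\,\xi\cdot j_i-\xi\cdot b$$
is positive on that hemisphere. On the rest of the unit sphere the sum is nonnegative and $\xi\cdot b<0$. So $\Theta>0$ on the whole sphere.

For $s>0$, Lemma 6 applies to each map
$$T_i(\xi,y)=\xi+s\chi_i(\xi)\big(N_i(\xi,y)-j_i\big).$$
Apply these maps successively to $\xi\in\mathbb B$, with arbitrary points $y_i\in\mathbb T^n$. Uniformly in $\xi$ and the $y_i$, the result is
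$$\xi'=\xi+s\sum_i\chi_i(\xi)\big(N_i(\xi,y_i)-j_i\big)+O(s^2).$$
Since $\xi\cdot N_i=0$,
$$|\xi'+sb|^2=|\xi|^2-2s\Theta(\xi)+O(s^2).$$
Near the unit sphere, $\Theta$ has a positive lower bound. On the rest of $\mathbb B$, $|\xi|$ is bounded away from $1$. Hence, for a small fixed $s$, there is $\kappa\in(0,1)$ such that always $|\xi'+sb|\le\kappa$. Lemma 6 and (4.1) give
$$S(\mathbb B)\subset-sb+\kappa S(\mathbb B).$$
The set $S(\mathbb B)$ has positive diameter, so its diameter must be infinite.

**Step 2: from a segment to a ball.**

By Lemma 3, there are trigonometric polynomials $w_1,\dots,w_{n-1}$ with no frequency orthogonal to $z$, such that $z$ and the drifts $j_i=J(w_i)$ form a basis. Write $w_i=z\cdot Df_i$ with $f_i$ a trigonometric polynomial of mean zero. Multiplying by positive constants, we may assume $|f_i|\le1/(2n)$.

Let $s_0,\dots,s_{n-1}$ be the linear coordinates in the basis $z,j_1,\dots,j_{n-1}$. For $0\le i\le n-1$ set
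$$E_i=\Big\{s_0z+\sum_{l=1}^is_lj_l:\ \frac i{2n}\le s_0\le1-\frac i{2n},\quad 0\le s_l\le1\Big\}.$$
For $i\geq1$, the map $T(\xi,y)=\xi+s_i(\xi)(f_i(y)z-j_i)$ sends $E_i\times\mathbb T^n$ into $E_{i-1}$. By Lemma 6,
$$S(E_{n-1})\subset\dots\subset S(E_0)=S([0,z]).$$
The set $E_{n-1}$ contains a ball, so Step 1 and (4.1) finish the proof. ∎

From now until the end of Section 6, $p$ is as in Theorem A.

**Lemma 8.** *There are a nonempty compact set $\Sigma$ of unit vectors, a number $\theta>1$, and a finite family $\mathcal F$ of smooth nonnegative functions on $\mathbb T^n$ with the following properties. Every $\varphi\in\mathcal F$ has $\|\varphi\|_p<1$. The set*
$$\mathcal O=\{sz: s>\theta,\ z\in\Sigma\}$$
*is open, and for every $z\in\Sigma$ some $\varphi\in\mathcal F$ satisfies $\Phi(\varphi z)\in\mathcal O$.*

*Proof.* For $n\ge2$, take $\Sigma$ to be the unit sphere and $\theta=2$. For each $z\in\Sigma$, Proposition 7 gives $0\le\varphi\le1/2$ with $|\Phi(\varphi z)|>2$. By Lemma 2, the same $\varphi$ works for nearby $z$. Compactness gives a finite family.

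For $n=1$, Lemma 3 gives a smooth $f$ of mean zero with $j=J(f')\ne0$. Put $z=j/|j|$ and $\Sigma=\{z\}$. For small $s>0$, the function $\varphi_s=1+szf$ is positive, and
$$\Phi(\varphi_sz)=(1+s|j|)z,\qquad\|\varphi_s\|_p=1+O(s^2).$$
Fix a small $s$, take $\mathcal F=\{\varphi_s/(1+s|j|/2)\}$, and choose $\theta>1$ close enough to $1$. ∎

## 5. Iteration at a fixed ratio of scales

**Proposition 9.** *There are $A<\infty$, $L\ge1$, $\theta>1$, a unit vector $z_0$, and smooth fields $M_k:\mathbb T^n\to\mathbb Rz_0$ such that, for all $k\ge0$,*
$$|\Phi(M_k)|=1,\qquad\|M_k\|_p\le\theta^{-k},\qquad\mathcal N(\operatorname{div}M_k)\le A,\qquad\|M_k\|_{C^1}\le L^k .$$

*Proof.* Take $\Sigma,\theta,\mathcal F,\mathcal O$ from Lemma 8. Put
$$A_0=\max\{\mathcal N(z\cdot D\varphi):z\in\Sigma,\ \varphi\in\mathcal F\},$$
and choose $A$ with $A+A_0<\theta A$. Let $\mathcal M$ be the class of smooth fields $M$ such that
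$$\Phi(M)\in\Sigma,\qquad\|M\|_p\le1,\qquad\mathcal N(\operatorname{div}M)\le A .$$

*Claim.* There is a single $R\in\mathbb N$ such that, for every $M\in\mathcal M$, some $\varphi\in\mathcal F$ makes $M'=\varphi\,M(R\,\cdot)$ satisfy
$$\Phi(M')\in\mathcal O,\qquad\|M'\|_p\le\|M\|_p,\qquad\mathcal N(\operatorname{div}M')\le\theta A. \tag{5.1}$$

Otherwise there are $R_i\to\infty$ and $M^i\in\mathcal M$ for which every $\varphi\in\mathcal F$ fails. Pass to a subsequence with $\Phi(M^i)\to z\in\Sigma$ and $\overline{M^i}\to\zeta$. Then $w^i=\operatorname{div}M^i$ satisfies $J(w^i)\to z-\zeta$.

Choose $\varphi\in\mathcal F$ with $\Phi(\varphi z)\in\mathcal O$, and put $Z^i=\varphi M^i(R_i\,\cdot)$. We have
$$\operatorname{div}Z^i=R_i\varphi\,w^i(R_i\,\cdot)+D\varphi\cdot M^i(R_i\,\cdot).$$
Since $\|M^i\|_2\le1$, (3.1) shows that the last term converges weakly to $\zeta\cdot D\varphi$. Lemma 5 applies with $g^*=z\cdot D\varphi$. It gives
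$$\Phi(Z^i)\to\bar\varphi\zeta+\bar\varphi(z-\zeta)+J(z\cdot D\varphi)=\Phi(\varphi z)$$
and
$$\limsup_i\mathcal N(\operatorname{div}Z^i)\le A+A_0<\theta A .$$
By (3.2), $\|Z^i\|_p\le\|M^i\|_p$ for large $i$. So (5.1) holds for large $i$. This contradiction proves the claim.

Start with a constant field $M_0=z_0\in\Sigma$, and set $M_{k+1}=M_k'/|\Phi(M_k')|$. By (5.1) and homogeneity, $M_k\in\mathcal M$ and $\|M_k\|_p\le\theta^{-k}$. All values of $M_k$ are multiples of $z_0$. Since $R$ is fixed and $\mathcal F$ is finite, each step multiplies the $C^1$ norm by at most a fixed constant $L$. ∎

## 6. Proof of Theorem A

**The construction.** With $\gamma$ from Lemma 1, fix an integer $Q\ge3$ such that $Q^\gamma>2L$. For $k\ge1$ set
$$R_k=Q^k,\qquad\delta_k=(2LQ)^{-k},\qquad\tau_k=(\log R_k)^2/R_k^2 .$$
Then
$$\delta_k\le\sqrt{\tau_k},\qquad\tau_k\le\tau_k^{(1+\gamma)/2}=o(\delta_k). \tag{6.1}$$
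Define
$$\Psi_k(x)=x+\delta_kM_k(R_kx),\qquad w_k=\delta_k\operatorname{div}M_k,\qquad h_k=J(w_k)=\delta_k\big(\Phi(M_k)-\bar M_k\big).$$
Since $|\bar M_k|\le\theta^{-k}$, we have $h_k\ne0$ and $|h_k|/\delta_k\to1$.

Both $|\Psi_k(x)-x|$ and $|D\Psi_k-I|$ are at most $2^{-k}$. Hence $\Psi_k$ is a diffeomorphism. The $\rho_k$ are smooth probability densities, are supported in a fixed ball, and converge uniformly to $\rho$. In the rest of the proof, constants may depend on $\rho$.

**The initial distance.** The map $\Psi_k$ pushes $\rho_k$ forward to $\rho$. Therefore
$$W_p(\rho,\rho_k)\le C\delta_k\|M_k\|_p\le C(2LQ\theta)^{-k}.$$
This gives (1.2) for any $\beta$ with
$$\frac{\log(2LQ)}{\log(2LQ\theta)}<\beta<1 .$$

**The evolution.** Since $DM_k$ has rank at most one, $\det D\Psi_k=1+R_kw_k(R_k\,\cdot)$. Thus
$$\rho_k=\rho\,\big(1+R_kw_k(R_k\,\cdot)\big)+g_k,\qquad g_k=(\rho\circ\Psi_k-\rho)\det D\Psi_k,$$
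and $\|g_k\|\le C\delta_k\|M_k\|_2=o(\delta_k)$.

Apply Lemma 4 on $\mathbb R^n$ with $\varphi=\rho$ and $\sigma=1$. Since $\mathcal N(w_k)\le A\delta_k$, we have $\mathcal E\le C\sqrt{\tau_k}$. Taylor's formula gives $\|\rho(\cdot+h_k)-\rho-h_k\cdot D\rho\|\le C\delta_k^2$. So (3.4) and (6.1) yield
$$P_{\tau_k}\rho_k=\rho(\cdot+h_k)+\operatorname{div}q_k+\omega_k,$$
where
$$\|q_k\|\le C\tau_k,\qquad\|\operatorname{div}q_k\|\le C\sqrt{\tau_k},\qquad\|\omega_k\|=o(\delta_k).$$

Fix $t>0$ and run the flow for the remaining time $t-\tau_k$. Remove $\omega_k$ by $L^2$ contraction, and then remove $\operatorname{div}q_k$ by Lemma 1. By translation invariance,
$$\|P_t\rho_k-(P_{t-\tau_k}\rho)(\cdot+h_k)\|\le\|\omega_k\|+C(t-\tau_k)^{-\gamma/2}\tau_k^{(1+\gamma)/2}=o(\delta_k).$$
Also $\|P_t\rho-P_{t-\tau_k}\rho\|\le\|P_{\tau_k}\rho-\rho\|\le C\tau_k=o(\delta_k)$. This proves (1.3).

**The final distance.** Fix $\eta\in C_c^\infty(\mathbb R^n)$ equal to $1$ on the unit ball, and put
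$$\psi_k(x)=\eta(x/\ell)\,x\cdot h_k/|h_k| .$$
Then $\|D\psi_k\|_\infty\le C_0$, independently of $k$ and $\ell$. The difference $\psi_k(x)-\psi_k(x-h_k)$ equals $|h_k|$ when $|x|\le\ell-|h_k|$, and is at least $-C_0|h_k|$ everywhere. Since $P_t\rho$ is a probability density, we can fix $\ell$ so large that
$$\int\psi_k\,\big(P_t\rho-(P_t\rho)(\cdot+h_k)\big)=\int\big(\psi_k(x)-\psi_k(x-h_k)\big)P_t\rho(x)\,dx\ge\frac{|h_k|}2 .$$
The $\psi_k$ are bounded in $L^2$, so (1.3) gives, for large $k$,
$$\int\psi_k\,(P_t\rho-P_t\rho_k)\ge\frac{|h_k|}3. \tag{6.2}$$
Hence $W_1(P_t\rho,P_t\rho_k)\ge|h_k|/(3C_0)$. Together with (1.2), this proves (1.4). ∎

## 7. Proof of Theorem B

We use the following classical theorem of Nash and Aronson [Na, Ar]. Its Gaussian bound was already applied to (1.1) in [OS2].

*Let $B(t,x)$ be measurable and symmetric, with $\lambda I\le B\le\Lambda I$. The time-one solution operator of $\partial_tf=\operatorname{div}(BDf)$ on $L^2(\mathbb R^n)$ is $f\mapsto\int\Gamma_x\,f(x)\,dx$, where the $\Gamma_x$ are probability densities satisfying*
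$$\Gamma_x(z)\le Ce^{-|z-x|^2/C},\qquad|\Gamma_x(z)-\Gamma_y(z)|\le C|x-y|^{2\alpha}.$$
*The constants $C$ and $\alpha\in(0,1/2)$ depend only on $n,\lambda,\Lambda$.*

It follows that
$$\int(1+|z-x|^p)\,|\Gamma_x(z)-\Gamma_y(z)|\,dz\le C_p\big(|x-y|^\alpha+|x-y|^p\big). \tag{7.1}$$
For $|x-y|\le1$, use the geometric mean of the Gaussian and Hölder bounds. For $|x-y|>1$, the Gaussian bound alone suffices.

By parabolic scaling we may assume $t=1$. We may also assume $d=W_p(u,v)<\infty$. Let $\pi$ be an optimal coupling of $u$ and $v$, and put $U=P_1u$ and $V=P_1v$. For $\xi\neq\eta$,
$$a(\xi)-a(\eta)=\Big(\int_0^1Da(\eta+s(\xi-\eta))\,ds\Big)(\xi-\eta).$$
So $P_tu-P_tv$ and $P_tu$ each solve a linear equation of the above kind. Let $\Gamma$ and $\Gamma'$ be the respective kernels. Then
$$U-V=\int(\Gamma_x-\Gamma_y)\,d\pi(x,y),\qquad U=\int\Gamma'_x\,d\pi(x,y).$$

Put $m_{xy}=\frac12\|\Gamma_x-\Gamma_y\|_1\le1$. Define four nonnegative measures of equal mass:
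$$\sigma^\pm=\int(\Gamma_x-\Gamma_y)_\pm\,d\pi,\qquad\sigma=\int m_{xy}\Gamma'_x\,d\pi,\qquad\sigma^0=\int m_{xy}\,\delta_x\,d\pi,$$
where $\delta_x$ is the Dirac mass. They satisfy $\sigma\le U$ and $U+\sigma^-=V+\sigma^+$.

We use $W_p$ also for nonnegative measures of equal finite mass. For each $(x,y)$, transport the corresponding integrand to the point $x$. By (7.1), the Gaussian bound for $\Gamma'$, and Jensen's inequality, each of $\sigma^+,\sigma^-,\sigma$ is within $W_p$-distance
$$\varepsilon=C(d^{\alpha/p}+d)$$
of $\sigma^0$.

Now consider the measure
$$\nu=(2U-\sigma)+\sigma^-=(U+V-\sigma)+\sigma^+ .$$
Both measures in parentheses are nonnegative. Adding a common nonnegative measure does not increase $W_p$. Hence
$$W_p(2U,\nu)\le W_p(\sigma,\sigma^-)\le2\varepsilon,\qquad W_p(\nu,U+V)\le W_p(\sigma^+,\sigma)\le2\varepsilon .$$
Thus $W_p(U,\frac{U+V}2)\le4\varepsilon$. Exchanging $u$ and $v$ gives the same bound for $V$. Therefore $W_p(U,V)\le8\varepsilon$. ∎

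## 8. Proof of Corollary C

On a closed weighted Riemannian manifold, the Bakry–Émery Ricci tensor is bounded below by some $K$. Then $W_p(P_tu,P_tv)\le e^{-Kt}W_p(u,v)$ for every $p\in[1,\infty]$ [vRS, Sa]. This gives one implication.

Conversely, assume the estimate and fix $x_0\in X$. Choose coordinates centred at $x_0$ in which the measure is Lebesgue measure. This is achieved by replacing the first coordinate of a chart by a primitive of the density in that variable. On a small coordinate ball $\mathcal B$, the heat equation reads $\partial_tu=\operatorname{div}a(x,Du)$ [OS1]. Here $a(x,\cdot)$ satisfies (2.1) uniformly and depends continuously on $x$.

Write $P^X_t$ for the flow on $X$, and $P_t$ for the flow of $a(0,\cdot)$ on $\mathbb R^n$. Let $r=\sqrt{t_i}$, and let $\rho\in C_c^\infty(\mathbb R^n)$ be a probability density. For small $r$, the function $\rho^{(r)}(x)=r^{-n}\rho(x/r)$ is a smooth probability density on $X$. The rescaled solution
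$$u^r_t(y)=r^n\big(P^X_{r^2t}\rho^{(r)}\big)(ry)$$
solves $\partial_tu^r=\operatorname{div}a(ry,Du^r)$ on $r^{-1}\mathcal B$, with initial value $\rho$. The energy inequality on $X$ bounds $\sup_t\|u_t^r\|^2+\int_0^\infty\|Du_t^r\|^2dt$ by $C\|\rho\|^2$.

Let $u_t=P_t\rho$. Choose $\eta\in C_c^\infty(\mathcal B)$ equal to $1$ near $0$, and put $\eta_r(y)=\eta(ry)$. Testing the difference of the equations with $\eta_r^2(u^r-u)$ gives
$$\|\eta_r(u^r_1-u_1)\|^2\le C\int_0^1\!\!\int\eta_r^2\,|a(ry,Du)-a(0,Du)|^2\,dy\,dt+Cr\|\rho\|^2 .$$
The right side tends to zero by dominated convergence. So $u_1^r\to P_1\rho$ in $L^2_{\rm loc}$.

Let $\tilde\rho$ be a second such density, and let $\psi\in C_c^\infty(\mathbb R^n)$. For small $r$, the function $\psi(\cdot/r)$ has Lipschitz constant at most $C\|D\psi\|_\infty/r$ on $X$. The $W_p$-distance on $X$ between $\rho^{(r)}$ and $\tilde\rho^{(r)}$ is at most $CrW_p(\rho,\tilde\rho)$. Using the assumed estimate and letting $i\to\infty$, we obtain
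$$\int\psi\,(P_1\rho-P_1\tilde\rho)\le C'\|D\psi\|_\infty W_p(\rho,\tilde\rho),$$
with $C'$ independent of $\psi,\rho,\tilde\rho$. If the norm at $x_0$ were not Euclidean, this would contradict (6.2) and (1.2). Hence $X$ is Riemannian. ∎
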